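\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{A short proof of the integration theorem\\ for derivations of Lie $2$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lang, Liu and Sheng that the automorphisms of a Lie $2$-algebra $\g$ form a crossed module of Lie groups whose differentiation is $\Der(\g)$.
\end{abstract}

\section{Introduction}

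In a Lie $2$-algebra, or $2$-term $L_\infty$-algebra, the Jacobi identity holds only up to a coherent homotopy \cite{BC}. Its symmetries are weak in the same sense: an automorphism or a derivation respects the bracket up to a homotopy, which is part of the data. The classical relation between the automorphisms and the derivations of a Lie algebra thus becomes a statement about crossed modules.

Chen, Sheng and Zheng \cite{CSZ} assembled the derivations of a Lie $2$-algebra $\g$ into a strict Lie $2$-algebra $\Der(\g)$. Lang, Liu and Sheng constructed a crossed module of Lie groups $\Aut(\g)$ and proved that it integrates $\Der(\g)$ \cite[Theorems 4.4 and 5.1]{LLS}; see also the survey \cite{LL}. Before that, Sheng and Zhu had treated the abelian case \cite[Proposition 3.1]{SZ}, and Zucchini had described the strict Lie $2$-group of automorphisms and its Lie $2$-algebra for use in higher gauge theory \cite[Section 2.9]{Z}. The proof in \cite{LLS} starts from explicit series for the exponential maps. It uses three uniqueness arguments for differential equations, several binomial resummations, and second derivatives of group commutators.

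In this paper, we prove both theorems without any of these computations. There are two ingredients. The first is that the equations defining an invertible homomorphism can be solved, one after another, for the operations of the target. Hence $\Aut^0(\g)$ is the stabilizer of a point under a smooth action of a group of block triangular matrices. The derivation equations say that the infinitesimal action vanishes at this point, and the bracket is a matrix commutator. The second is that $\Aut^{-1}(\g)$ acts faithfully on the vector space $\g_0\oplus\g_{-1}$, and the homotopy term of $\partial:\Aut^{-1}(\g)\to\Aut^0(\g)$ is exactly the failure of this action to preserve the bracket. This identity, \eqref{eq:key} below, shows that $\partial$ is well defined and multiplicative. We quote only two textbook facts on Lie groups, and the exponential series come out as a corollary.

Several of the ideas are known. Treating an automorphism group as a stabilizer is classical for Lie algebras \cite{NR}. It is also familiar for $L_\infty$-algebras, where structures and derivations are encoded as coderivations of a symmetric coalgebra \cite{LM,DL}; see \cite{R} for automorphism $2$-groups of Maurer--Cartan elements. Our first ingredient is a finite-dimensional form of this idea, which needs no translation into coalgebras and back. The second uses the bracket of morphisms and the naturality of the Jacobiator from \cite{BC}. The representation in it is a faithful variant of the block diagonal one in \cite{SZ}.

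Sections 2 and 3 contain the definitions. In Section 4, we show that $\Aut(\g)$ is a crossed module of Lie groups (Theorem \ref{thm:cm}). In Section 5, we differentiate it (Theorem \ref{thm:main}) and read off the exponential maps.

\section{Preliminaries}

$\bullet$ {\bf Lie 2-algebras and their homomorphisms}

Fix a graded vector space $\g=\g_0\oplus\g_{-1}$. It is real and finite-dimensional, as is implicit in \cite{LLS}. Throughout, $x,y,z\in\g_0$ and $a,b\in\g_{-1}$. The symbol $c.p.$ stands for the cyclic permutations of all the preceding terms on the same side of an equation, or inside the same parentheses.

\begin{defi}
A {\bf structure} $\mu=(d,[\cdot,\cdot],l_3)$ on $\g$ consists of linear maps
$$d:\g_{-1}\to\g_0,\quad [\cdot,\cdot]:\wedge^2\g_0\to\g_0,\quad [\cdot,\cdot]:\g_0\otimes\g_{-1}\to\g_{-1},\quad l_3:\wedge^3\g_0\to\g_{-1}.$$
We put $[a,x]=-[x,a]$. No identities are imposed, so the structures form a vector space $\M$. The pair $(\g,\mu)$ is a {\bf Lie $2$-algebra} if
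\begin{itemize}
\item[(a)] $d[x,a]=[x,da]$ and $[da,b]=[a,db]$;
\item[(b)] $[x,[y,z]]+c.p.=dl_3(x,y,z)$ and $[x,[y,a]]+c.p.=l_3(x,y,da)$;
\item[(c)] for all $x_1,\dots,x_4\in\g_0$,
$$\sum_i(-1)^{i}[x_i,l_3(\dots,\widehat{x_i},\dots)]=\sum_{i<j}(-1)^{i+j}l_3([x_i,x_j],\dots,\widehat{x_i},\dots,\widehat{x_j},\dots).$$
\end{itemize}
\end{defi}

Let $\E=\End(\g_0)\oplus\End(\g_{-1})\oplus\Hom(\wedge^2\g_0,\g_{-1})$, with the product
$$B\diamond A=\big(B_0A_0,\ B_1A_1,\ B_1A_2+B_2\circ\wedge^2A_0\big)$$
and the unit $\mathbf 1=(I,I,0)$.

\begin{defi}
Let $\mu,\mu'\in\M$. A triple $A=(A_0,A_1,A_2)\in\E$ is a {\bf homomorphism} $\mu\to\mu'$ if
\begin{align}
A_0d-d'A_1&=0,\tag{H0}\\
A_0[x,y]-[A_0x,A_0y]'&=d'A_2(x,y),\tag{H1}\\
A_1[x,a]-[A_0x,A_1a]'&=A_2(x,da),\tag{H2}\\
A_1l_3(x,y,z)-l_3'(A_0x,A_0y,A_0z)&=[A_0x,A_2(y,z)]'+A_2(x,[y,z])+c.p.\tag{H3}
\end{align}
\end{defi}

\noindent$\bullet$ {\bf Lie groups and their crossed modules}

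\begin{defi}
A {\bf crossed module of Lie groups} $(H_1,H_0,\partial,\triangleright)$ consists of a homomorphism of Lie groups $\partial:H_1\to H_0$ and a smooth action $\triangleright$ of $H_0$ on $H_1$ by automorphisms, with
$$\partial(g\triangleright h)\,g=g\,\partial(h),\qquad (\partial(h)\triangleright h')\,h=hh',\qquad g\in H_0,\ h,h'\in H_1.$$
Its {\bf differentiation} consists of the Lie algebras $\mathfrak h_1$ and $\mathfrak h_0$, the tangent map $\partial_*$, and the derivative of the representation $g\mapsto(g\triangleright\cdot)_*$ of $H_0$ on $\mathfrak h_1$.
\end{defi}

We use two standard facts; see \cite[Chapter 3]{W}. First, the tangent map of a homomorphism of Lie groups preserves brackets and intertwines the exponential maps. Second, a closed subgroup $H$ of a Lie group is a Lie subgroup, with Lie algebra $\{X\mid \exp(tX)\in H\text{ for all }t\}$.

In particular, let $H$ be the stabilizer of a point $m$ under a smooth action. The velocity of the curve $\exp(tX)\cdot m$ at time $t$ is the image of its initial velocity under the action of $\exp(tX)$. So the curve is constant exactly when its initial velocity vanishes. Thus \emph{the Lie algebra of a stabilizer is the kernel of the tangent map of $g\mapsto g\cdot m$ at the identity}.

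\section{The derivation Lie 2-algebra}

Let $(\g,\mu)$ be a Lie $2$-algebra. The following definitions are those of \cite{CSZ,LLS}.

\begin{defi}\label{defi:der}
The space $\Der^0(\g)$ of {\bf derivations of degree $0$} consists of the triples $X=(X_0,X_1,l_X)\in\E$ for which the following four expressions vanish identically:
\begin{gather}
X_0d-dX_1,\tag{D0}\\
X_0[x,y]-[X_0x,y]-[x,X_0y]-dl_X(x,y),\tag{D1}\\
X_1[x,a]-[X_0x,a]-[x,X_1a]-l_X(x,da),\tag{D2}\\
X_1l_3(x,y,z)-\big(l_3(X_0x,y,z)+[x,l_X(y,z)]+l_X(x,[y,z])+c.p.\big).\tag{D3}
\end{gather}
The space of {\bf derivations of degree $-1$} is $\Der^{-1}(\g)=\Hom(\g_0,\g_{-1})$.
\end{defi}

Write $\widetilde X_0(x\wedge y)=X_0x\wedge y+x\wedge X_0y$ and $L_Xl_Y=X_1l_Y-l_Y\widetilde X_0$. For $X,Y\in\Der^0(\g)$ and $\Theta,\Theta'\in\Der^{-1}(\g)$, put
\begin{align}
\{X,Y\}&=(X_0Y_0-Y_0X_0,\ X_1Y_1-Y_1X_1,\ L_Xl_Y-L_Yl_X),\label{eq:br0}\\
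\{\Theta,\Theta'\}&=\Theta d\Theta'-\Theta'd\Theta,\label{eq:br1}\\
\bar d(\Theta)&=\big(d\Theta,\ \Theta d,\ x\wedge y\mapsto\Theta[x,y]-[x,\Theta y]-[\Theta x,y]\big),\label{eq:dbar}\\
\phi_X\Theta&=X_1\Theta-\Theta X_0.\label{eq:phi}
\end{align}
The quadruple $\Der(\g)=(\Der^{-1}(\g),\Der^0(\g),\bar d,\phi)$ is the {\bf derivation Lie $2$-algebra}, written as a crossed module of Lie algebras. We need not assume that these operations are well defined or satisfy any identities, since this will follow from Theorem \ref{thm:main}.

\section{The automorphism 2-group of a Lie 2-algebra}

Let $G\subset\E$ be the open set of triples with $A_0$ and $A_1$ invertible. The injective map
$$\rho(A)=\begin{pmatrix}A_0&0&0\\0&A_1&A_2\\0&0&\wedge^2A_0\end{pmatrix}\in GL(\g_0\oplus\g_{-1}\oplus\wedge^2\g_0)$$
takes $\diamond$ to the matrix product, and the inverse of such a matrix has the same form. So $(G,\diamond)$ is a Lie group with tangent space $\E$, and $\rho$ is a representation.

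\begin{lem}\label{lem:action}
For $A\in G$ and $\mu\in\M$, there is a unique structure $A\cdot\mu$ such that $A$ is a homomorphism $\mu\to A\cdot\mu$. This defines a smooth action of $G$ on $\M$.
\end{lem}

\begin{proof}
Since $A_0$ and $A_1$ are invertible, we can solve (H0) for $d'$, then (H1) and (H2) for $[\cdot,\cdot]'$, and then (H3) for $l_3'$. The solution is unique, has the required skew-symmetry, and is smooth in $(A,\mu)$. Clearly $\mathbf 1\cdot\mu=\mu$.

It remains to check that if $A:\mu\to\mu'$ and $B:\mu'\to\mu''$ are homomorphisms, then so is $C=B\diamond A$. Write $x'=A_0x$, $a'=A_1a$ and $x''=C_0x$. Condition (H0) is clear. For each of the others, apply $B_0$ or $B_1$ to the equation for $A$, and add the equation for $B$ at the primed arguments. The left sides telescope to the left side for $C$. For (H1) and (H2), the right sides add up, by (H0), to
$$B_0d'A_2(x,y)+d''B_2(x',y')=d''C_2(x,y),\qquad B_1A_2(x,da)+B_2(x',d'a')=C_2(x,da).$$
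For (H3), they add up to the cyclic sum of
\begin{align*}
&B_1[x',A_2(y,z)]'+[x'',B_2(y',z')]''+B_1A_2(x,[y,z])+B_2(x',[y',z']')\\
&\qquad=[x'',C_2(y,z)]''+B_1A_2(x,[y,z])+B_2\big(x',[y',z']'+d'A_2(y,z)\big)\\
&\qquad=[x'',C_2(y,z)]''+C_2(x,[y,z]),
\end{align*}
where we used (H2) for $B$ and then (H1) for $A$.
\end{proof}

From now on, $(\g,\mu)$ is a Lie $2$-algebra. By definition, $\Aut^0(\g)$ is the group of invertible homomorphisms $\mu\to\mu$. This is the stabilizer of $\mu$ in $G$, hence a closed Lie subgroup.

In degree $-1$, define for $\tau,\sigma\in\Hom(\g_0,\g_{-1})$ and $A\in\Aut^0(\g)$, as in \cite{LLS},
$$\tau\star\sigma=\tau+\sigma+\tau d\sigma,\qquad A\triangleright\tau=A_1\tau A_0^{-1},\qquad \partial\tau=(I+d\tau,\ I+\tau d,\ l_\tau),$$
where
$$l_\tau(x,y)=\tau[x,y]-[x,\tau y]-[\tau x,y]-[\tau x,d\tau y].$$
Let $\Aut^{-1}(\g)$ be the set of $\star$-invertible elements. To study it, we put
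$$p:\g\to\g_0,\quad p(x+a)=x+da,\qquad\qquad T_\tau=I+\tau p\in\End(\g).$$
The map $\tau\mapsto T_\tau$ is injective, $T_0=I$, and $T_\tau T_\sigma=T_{\tau\star\sigma}$ because $p\sigma=d\sigma$. If $T_\tau$ is invertible, then so is its restriction $I+\tau d$ to $\g_{-1}$. In that case $\sigma=-(I+\tau d)^{-1}\tau$ satisfies $\tau\star\sigma=0$, that is, $T_\sigma=T_\tau^{-1}$. Hence $\Aut^{-1}(\g)$ is the open set $\{\det T_\tau\neq0\}$. It is a Lie group, and $\tau\mapsto T_\tau$ is a representation.

\begin{lem}\label{lem:partial}
For all $\tau,\sigma\in\Hom(\g_0,\g_{-1})$, we have $\partial(\tau\star\sigma)=\partial\tau\diamond\partial\sigma$, and $\partial\tau$ is a homomorphism $\mu\to\mu$.
\end{lem}

\begin{proof}
Extend the bracket to the whole vector space $\g$ by $[a,b]=[da,b]$. By (a), it is skew-symmetric and
\begin{equation}\label{eq:p}
p[u,v]=[pu,pv],\qquad [u,a]=[pu,a],\qquad u,v\in\g.
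\end{equation}
Expanding $[u+\tau pu,v+\tau pv]$ with these rules gives
\begin{equation}\label{eq:key}
T_\tau[u,v]-[T_\tau u,T_\tau v]=l_\tau(pu,pv).
\end{equation}
Applying \eqref{eq:key} to $\sigma$ and then to $\tau$, we get
$$T_\tau T_\sigma[x,y]-[T_\tau T_\sigma x,T_\tau T_\sigma y]=(I+\tau d)l_\sigma(x,y)+l_\tau(x+d\sigma x,y+d\sigma y).$$
The left side is $l_{\tau\star\sigma}(x,y)$ by \eqref{eq:key}, and the right side is $(\partial\tau\diamond\partial\sigma)_2(x,y)$. The other two components of $\partial(\tau\star\sigma)=\partial\tau\diamond\partial\sigma$ are immediate.

Now write $T=T_\tau$ and $A=\partial\tau$, so that $pTx=A_0x$ and $Ta=A_1a$. Condition (H0) is clear. By \eqref{eq:p}, condition (H1) is $p$ applied to \eqref{eq:key} at $(x,y)$, and (H2) is \eqref{eq:key} at $(x,a)$. For (H3), two applications of \eqref{eq:key} give
$$T[x,[y,z]]-[Tx,[Ty,Tz]]=[A_0x,l_\tau(y,z)]+l_\tau(x,[y,z]).$$
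So the right side of (H3) is $TJ(x,y,z)-J(Tx,Ty,Tz)$, where $J(u,v,w)=[u,[v,w]]+c.p.$ By \eqref{eq:p} and (b), we have $J(u,v,a)=J(pu,pv,a)=l_3(pu,pv,pa)$. Thus the alternating map $J(u,v,w)-l_3(pu,pv,pw)$ depends only on its arguments modulo $\g_{-1}$. Since $Tx-x\in\g_{-1}$, it follows that
$$J(x,y,z)-J(Tx,Ty,Tz)=l_3(x,y,z)-l_3(A_0x,A_0y,A_0z).$$
Adding $(T-I)J(x,y,z)=\tau dl_3(x,y,z)$, which holds by (b), we obtain (H3).
\end{proof}

\begin{thm}[{\cite[Theorem 4.4]{LLS}}]\label{thm:cm}
$\Aut(\g)=(\Aut^{-1}(\g),\Aut^0(\g),\partial,\triangleright)$ is a crossed module of Lie groups.
\end{thm}

\begin{proof}
By Lemma \ref{lem:partial} and $\partial0=\mathbf 1$, the polynomial map $\partial$ restricts to a homomorphism of Lie groups $\Aut^{-1}(\g)\to\Aut^0(\g)$. The action $\triangleright$ is smooth, and it preserves $\star$ because $A_0^{-1}dA_1=d$.

Let $A\in\Aut^0(\g)$ and $\sigma=A\triangleright\tau$, so that $\sigma A_0=A_1\tau$. Compare $l_\tau$ and $l_\sigma$ term by term, using (H1) for the first term and (H2) for the other three:
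\begin{align*}
A_1l_\tau(x,y)-l_\sigma(A_0x,A_0y)&=\sigma dA_2(x,y)-A_2(x,d\tau y)-A_2(d\tau x,y)-A_2(d\tau x,d\tau y)\\
&=(I+\sigma d)A_2(x,y)-A_2(x+d\tau x,y+d\tau y).
\end{align*}
This is the last component of $A\diamond\partial\tau=\partial\sigma\diamond A$. The other two follow from (H0).

Finally, $\eta=\partial\tau\triangleright\tau'$ satisfies $\eta(I+d\tau)=(I+\tau d)\tau'$. Adding $\tau$ to both sides gives $\eta\star\tau=\tau\star\tau'$.
\end{proof}

\section{The differentiation of the Lie 2-group $\Aut(\g)$}

\begin{thm}[{\cite[Theorem 5.1]{LLS}}]\label{thm:main}
For every Lie $2$-algebra $\g$, the crossed module $\Aut(\g)$ differentiates to $\Der(\g)=(\Der^{-1}(\g),\Der^0(\g),\bar d,\phi)$.
\end{thm}

\begin{proof}
We identify the two Lie algebras, and then the two structure maps.

\medskip
$\bullet$ Step 1: \emph{the Lie algebra of $\Aut^0(\g)$.} Let $X\in\E$, and let $\dot\mu\in\M$ be the derivative of $(\mathbf 1+tX)\cdot\mu$ at $t=0$. Substitute $A=(I+tX_0,I+tX_1,tl_X)$ and $\mu'=\mu+t\dot\mu+O(t^2)$ into (H0)--(H3). The coefficients of $t$ say that the four components of $\dot\mu$ are the expressions (D0)--(D3). So $\dot\mu=0$ if and only if $X\in\Der^0(\g)$. As $\Aut^0(\g)$ is the stabilizer of $\mu$, its Lie algebra is $\Der^0(\g)$.

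The bracket is determined by the injective Lie algebra homomorphism
$$\rho_*X=\begin{pmatrix}X_0&0&0\\0&X_1&l_X\\0&0&\widetilde X_0\end{pmatrix}.$$
The first two diagonal blocks of $[\rho_*X,\rho_*Y]$ are $X_iY_i-Y_iX_i$ for $i=0,1$, and its off-diagonal block is
$$X_1l_Y+l_X\widetilde Y_0-Y_1l_X-l_Y\widetilde X_0=L_Xl_Y-L_Yl_X.$$
This is the bracket \eqref{eq:br0}.

\medskip
$\bullet$ Step 2: \emph{the Lie algebra of $\Aut^{-1}(\g)$.} This group is open in $\Der^{-1}(\g)$, which is therefore its tangent space at $0$. The representation $\tau\mapsto I+\tau p$ has the injective tangent map $\Theta\mapsto\Theta p$, and
$$(\Theta p)(\Theta'p)-(\Theta'p)(\Theta p)=(\Theta d\Theta'-\Theta'd\Theta)p.$$
This is the bracket \eqref{eq:br1}.

\medskip
$\bullet$ Step 3: \emph{the maps $\partial$ and $\triangleright$.} The linear part of the polynomial map $\partial$ is \eqref{eq:dbar}, so $\partial_*=\bar d$. The map $\tau\mapsto A\triangleright\tau$ is linear, so its tangent map is $\Theta\mapsto A_1\Theta A_0^{-1}$. Differentiating this at $A=\mathbf 1$ in the direction $X$ gives $X_1\Theta-\Theta X_0$, which is \eqref{eq:phi}.
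\end{proof}

The series on which the proof in \cite{LLS} is based now follow from the matrix exponential.

\begin{cor}
The exponential maps of $\Aut^0(\g)$ and $\Aut^{-1}(\g)$ are
\begin{align*}
\exp X&=\Big(e^{X_0},\ e^{X_1},\ \sum_{n\ge1}\frac1{n!}\sum_{i+j+k=n-1}\binom{i+j}{i}X_1^k\,l_X(X_0^i\,\cdot\,,X_0^j\,\cdot\,)\Big),\\
\exp\Theta&=\sum_{n\ge1}\frac{(\Theta d)^{n-1}\Theta}{n!},
\end{align*}
and they satisfy $\partial(\exp\Theta)=\exp(\bar d\Theta)$.
\end{cor}

\begin{proof}
We have $\rho(\exp X)=e^{\rho_*X}$. The off-diagonal block of $(\rho_*X)^n$ is $\sum_{k+m=n-1}X_1^kl_X\widetilde X_0^m$, and $\widetilde X_0^m(x\wedge y)=\sum_{i+j=m}\binom miX_0^ix\wedge X_0^jy$. Likewise, $T_{\exp\Theta}=e^{\Theta p}$ and $(\Theta p)^n=(\Theta d)^{n-1}\Theta p$. The last assertion holds because $\partial$ is a homomorphism with $\partial_*=\bar d$.
\end{proof}

\begin{rmk}
By Theorem \ref{thm:main}, the group of arrows $\Aut^0(\g)\ltimes\Aut^{-1}(\g)$ has the Lie algebra $\Der^0(\g)\ltimes\Der^{-1}(\g)$, as stated in \cite[Corollary 5.7]{LLS}. The further formula $\exp(X,\Theta)=(\exp X,\exp\Theta)$ given there holds when $\phi_X\Theta=0$, but not in general. For $\g_0=\g_{-1}=\mathbb R$, $\mu=0$, $X=(0,1,0)$ and $\Theta=1$, the one-parameter subgroup is $t\mapsto((1,e^t,0),e^t-1)$, whereas $\exp(t\Theta)=t$. This does not affect the two theorems.
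\end{rmk}

\end{document}
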